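\documentclass[prd,onecolumn,amsmath,amssymb,eqsecnum,nofootinbib]{revtex4}
\begin{document}
\title{Bounces and unstable normal modes\\ in self-similar perfect fluid gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-similar solutions for the collapse of a perfect fluid with $P=\alpha\rho$ are classified by the number of bounces of a fluid shell, and numerical work suggests that a bounce makes a solution unstable. We study this relation analytically for all $0<\alpha\leq1$ by reducing the spherically symmetric perturbations to a self-adjoint wave equation. For normal modes proportional to $|t|^{-\gamma}$, we prove that $\gamma$ is real whenever $\mathrm{Re}\,\gamma\geq1$, and that the number of modes with $\gamma>(1+3\alpha)/(1+\alpha)$ equals the number of bounces in the subsonic region. If the density is peaked at the center, a first bounce in the supersonic region also implies an unstable mode, while for $\alpha\leq1/3$ a solution without a bounce has no mode with $\mathrm{Re}\,\gamma\geq1$. We also obtain the whole spectrum of the flat Friedmann solution, which has an unstable mode if and only if $\alpha<1/9$.
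\end{abstract}
\maketitle

\section{Introduction\label{sec:intro}}

Spherically symmetric self-similar spacetimes are among the few models of relativistic gravitational collapse that can be followed up to the singularity. They describe the formation of naked singularities and the threshold of black hole formation, and they are candidates for the final behavior of more general collapse \cite{CC}. The role of a given solution depends on its unstable modes. An attractor should have none, and a critical solution should have one.

For a perfect fluid with $P=\alpha\rho$, the self-similar solutions with a regular center are labelled by a central density parameter $D$. Those which pass through the sonic point fall into bands, distinguished by the number $N$ of reversals of the radial motion of a shell \cite{OP,FH}. We call each reversal a bounce. The flat Friedmann solution and the general relativistic Larson-Penston solution, whose existence for small $\alpha$ was proved in \cite{GHJ}, have $N=0$. The critical solution \cite{EC,Carr1} has $N=1$ (see \cite{Guide} for a recent review). An unstable mode of the critical solution was found numerically in \cite{KHA,Maison}, and several solutions with $N\geq2$ were found to be unstable in \cite{KHA,HM}.

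The closest analytical work is that of Mitsuda and Tomimatsu \cite{MT}, who asked whether only the $N=0$ solutions can be stable. They derived a wave equation for the perturbations and gave sufficient conditions for the absence of non-oscillatory modes in certain ranges of the growth rate. Their analysis assumes that there is no subsonic bounce, and it does not exclude oscillatory modes. They later found an unstable mode of the flat Friedmann solution by expanding in small $\alpha$, and left the case of finite $\alpha$ open \cite{MT2}. The kink instability \cite{Harada}, recently developed into a shock formation theorem for non-gravitating implosions \cite{CRS}, is a different effect which is localized at the sonic point.

More is known in related problems. For Newtonian isothermal collapse, Hanawa and Nakayama \cite{HN} excluded rapidly growing non-oscillatory modes of the Larson-Penston solution. They also found numerically that the number of unstable modes of the Hunter solutions increases with the number of expanding regions (see also \cite{MH}). Radial stability of the Newtonian Larson-Penston solution has since been proved with computer assistance \cite{GHJS}. For self-similar wave maps, Bizo\'n \cite{Bizon} counted unstable modes by applying Sturm's theorem to the mode generated by time translation, and the scope of such self-adjoint arguments is discussed in \cite{Donninger}. We borrow this idea. To apply it to the Einstein equations we need a perturbation variable whose equation is self-adjoint and remains regular at a bounce, and the variable of \cite{MT} has neither property.

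We set out the field equations in Sec.~\ref{sec:sp} and the backgrounds in Sec.~\ref{sec:bg}. The required wave equation is derived in Sec.~\ref{sec:wave}. In Sec.~\ref{sec:normal} we use it to prove three results, labelled (A), (B) and (C). Result (A) excludes oscillatory modes with $\mathrm{Re}\,\gamma\geq1$ and counts the modes with $\gamma>(1+3\alpha)/(1+\alpha)$ exactly, for every background. Result (B) shows that a centrally peaked background is unstable even if its first bounce is supersonic, and identifies a class with no mode in $\mathrm{Re}\,\gamma\geq1$. Result (C) is the spectrum of the flat Friedmann solution. In Sec.~\ref{sec:sum} we compare these results with published numerical values and state what remains open.

\section{Perfect fluid in comoving coordinates\label{sec:sp}}

We use the comoving line element
\begin{equation}
ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+R^2(d\theta^2+\sin^2\theta\,d\varphi^2)
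\end{equation}
and the equation of state $P=\alpha\rho$ with $0<\alpha\leq1$. Let
\begin{equation}
n\equiv\rho^{1/(1+\alpha)},\qquad \sigma\equiv\frac{2\alpha}{1+\alpha}.
\end{equation}
The conservation laws imply that there are functions $T(t)$ and $Q(r)$ with
\begin{equation}
e^{\nu}dt=n^{-\alpha}dT,\qquad e^{\lambda}dr=\frac{dQ}{nR^2}.\label{TQ}
\end{equation}
We define
\begin{equation}
U\equiv e^{-\nu}R_{,t}=n^{\alpha}R_{,T},\qquad \Gamma\equiv e^{-\lambda}R_{,r}=nR^2R_{,Q}.
\end{equation}
The Einstein equations for $R$, $n$ and the Misner-Sharp mass $m$ are then \cite{MS}
\begin{equation}
m_{,T}=-4\pi\alpha\rho R^2R_{,T},\qquad m_{,Q}=4\pi\rho R^2R_{,Q},\qquad \Gamma^2-U^2=1-\frac{2m}{R}.\label{field}
\end{equation}
Neither $T$ nor $Q$ appears explicitly in this system. We shall also use the Einstein equations
\begin{equation}
e^{-\lambda}U_{,r}=\Gamma e^{-\nu}\lambda_{,t},\qquad
e^{-\nu}U_{,t}=\Gamma e^{-\lambda}\nu_{,r}-\frac{m}{R^2}-4\pi RP.\label{accel}
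\end{equation}
Where $U\Gamma\neq0$, these and the other components follow from Eq.~(\ref{field}) by differentiation. They extend by continuity to isolated zeros of $U$, and the same is true of their linearizations.

Finally we introduce
\begin{equation}
w\equiv\frac{U}{\Gamma},\qquad c\equiv R^2n^{1-\alpha},\qquad\text{so that}\qquad R_{,T}=cw\,R_{,Q}.
\end{equation}
In an untrapped region, $w$ is the fluid velocity measured by an observer at fixed $R$.

\section{Self-similar backgrounds\label{sec:bg}}

In a self-similar spacetime $\nu$, $\lambda$, $S\equiv R/r$ and $\eta\equiv8\pi r^2\rho$ depend only on $z\equiv r/t$. We consider $t<0$ and write
\begin{equation}
s\equiv-\log|t|,\qquad l\equiv\log r,\qquad \xi\equiv\log|z|=s+l.
\end{equation}
A prime denotes $d/d\xi$, and derivatives with respect to $s$ and $l$ are taken with the other of the two fixed. Equation~(\ref{TQ}) gives
\begin{equation}
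T_1\equiv\frac{dT}{ds}\propto|t|^{1-\sigma},\qquad Q_1\equiv\frac{dQ}{dl}\propto r^{1+\sigma}.
\end{equation}

We describe the background by the following functions of $\xi$:
\begin{gather}
B\equiv\frac{S'}{S},\qquad h\equiv B+\frac1{1+\alpha},\qquad \beta\equiv\frac{B}{1+B},\qquad G\equiv\frac{n_{,l}}{n},\qquad \Theta\equiv G+2h,\\
x\equiv\frac{|z|e^{\lambda-\nu}}{\sqrt\alpha}=\frac{Q_1}{\sqrt\alpha\,cT_1},\qquad j\equiv\frac{x'}{x},\qquad Y\equiv\frac{4\pi(1+\alpha)}{\alpha}\rho r^2e^{2\lambda}.
\end{gather}
Here $x$ is the speed of a surface of constant $z$ relative to the fluid, in units of the sound speed. We have $R_{,s}=RB$, $R_{,l}=R(1+B)$ and $w=\sqrt\alpha\,x\beta$, so a bounce is a zero of $B$. Equation~(\ref{TQ}) gives $\nu'=-\alpha G$ and $\lambda'=-\Theta$. Thus $\Theta>0$ means that a fluid element is being compressed in the radial direction.

Since $m=tm_{,t}+rm_{,r}$, the first two of Eqs.~(\ref{field}) give
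\begin{equation}
m=4\pi(1+\alpha)\rho R^3h.\label{mass}
\end{equation}
Going outward from a regular center, $m$ is positive up to and including a first zero of $1+B$. At such a zero Eq.~(\ref{mass}) would give $m<0$. Hence $1+B$, $\Gamma$ and $h$ are always positive.

Differentiating the definitions of $x$ and $Y$ and Eq.~(\ref{mass}), we find
\begin{align}
j&=1-2h-(1-\alpha)G=1-2\alpha h-(1-\alpha)\Theta,\label{xeq}\\
Y'/Y&=j+1-2h,\label{Yeq}\\
h'&=-3(1+B)(h-h_0)-(1+\alpha)hG,\qquad h_0\equiv\frac1{3(1+\alpha)}.\label{heq}
\end{align}
Equations~(\ref{accel}) become $U'=-\sqrt\alpha\,x\Gamma\Theta$ and $\sqrt\alpha\,xU'=-\alpha\Gamma(G+Y)$. Eliminating $U'$ closes the system:
\begin{equation}
\Pi\equiv(1-x^2)\Theta=2h-Y,\qquad\text{or equivalently}\qquad(1-x^2)G=2hx^2-Y.\label{closure}
\end{equation}
Two consequences, derived in Appendix~\ref{app:id}, will be used repeatedly:
\begin{align}
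\beta'+j\beta&=-\Theta+\alpha\beta^2G,\label{betaeq}\\
\Pi'&=2BZ-4\alpha h\Theta+\Pi\,Y'/Y,\qquad Z\equiv(1+4\alpha)h-\frac\sigma2=\frac13+(1+4\alpha)(h-h_0).\label{Pieq}
\end{align}

By a \emph{background} we mean a solution with the following two properties.

(i) The center is regular. That is, $x|z|^{-(1+\sigma)/3}$, $h$ and $Y/x^2$ are smooth functions of $|z|^{2(1+\sigma)/3}$ at $z=0$. The first is positive there, and
\begin{equation}
h\to h_0,\qquad Y/x^2\to(1+\alpha)D,\qquad D\equiv4\pi\rho t^2e^{2\nu}\big|_{r=0}.
\end{equation}
The flat Friedmann solution has $G=0$, $h=h_0$ and $D=D_F\equiv2/[3(1+\alpha)^2]$.

(ii) There is a sonic point $\xi_*$ at which $x=1$, with $x<1$ in the subsonic region $\xi<\xi_*$. The functions $S$ and $\eta$ remain positive at $\xi_*$, the functions $S$, $B$ and $\eta$ have H\"older continuous derivatives up to $\xi_*$, and
\begin{equation}
\kappa\equiv x'_*>0.
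\end{equation}
An asterisk denotes a value at the sonic point.

This class contains the solutions that are analytic at the sonic point, as well as the non-analytic transonic solutions considered in \cite{MT}. Since $\Theta$ is continuous, $\Pi'_*=-2\kappa\Theta_*$. Equations~(\ref{Pieq}) and (\ref{xeq}) therefore give
\begin{equation}
(\kappa-2\alpha h_*)\Theta_*=-B_*Z_*,\qquad 1-2\alpha h_*-\kappa=(1-\alpha)\Theta_*.\label{sonic}
\end{equation}

\section{Self-adjoint wave equation for the perturbations\label{sec:wave}}

We compare the perturbed spacetime with the background at equal $T$ and $Q$, so that the functions $T(t)$ and $Q(r)$ are not perturbed. The only gauge freedom left is to add constants to $T$ and $Q$. Wherever $w\neq0$, the vectors $(R,m)_{,T}$ and $(R,m)_{,Q}$ are independent. We can then write any perturbation as
\begin{equation}
\delta R=\tau R_{,T}+\chi R_{,Q},\qquad \delta m=\tau m_{,T}+\chi m_{,Q},\qquad \delta n=\tau n_{,T}+\chi n_{,Q}+\varepsilon n.\label{ansatz}
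\end{equation}
Because Eqs.~(\ref{field}) are invariant under translations of $T$ and $Q$, all terms with undifferentiated $\tau$ or $\chi$ cancel on linearization. The two equations for $m$ give
\begin{equation}
\chi_{,T}=-\alpha cw\,\varepsilon,\qquad cw\,\tau_{,Q}=-\varepsilon.\label{eps}
\end{equation}
The third equation gives
\begin{equation}
\Gamma^2\left(\varepsilon+cw\,\tau_{,Q}+\chi_{,Q}\right)=U^2\left(\alpha\varepsilon+\tau_{,T}+\frac{\chi_{,T}}{cw}\right).
\end{equation}
Eliminating $\varepsilon$, we obtain
\begin{equation}
\chi_{,Q}=w^2\tau_{,T},\qquad \chi_{,T}=\alpha c^2w^2\tau_{,Q},\label{pair}
\end{equation}
and hence
\begin{equation}
\left(w^2\tau_{,T}\right)_{,T}=\left(\alpha c^2w^2\tau_{,Q}\right)_{,Q}.\label{master}
\end{equation}
Self-similarity has not been used, so this equation holds on any spherically symmetric solution with $U\Gamma\neq0$.

On a self-similar background we use the acoustic coordinates of \cite{MT}, with the time direction reversed:
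\begin{equation}
u\equiv s+I,\qquad I\equiv\int_{-\infty}^{\xi}\frac{x^2d\xi}{1-x^2},\qquad \zeta\equiv\int_{-\infty}^{\xi}\frac{x\,d\xi}{1-x^2}.
\end{equation}
The subsonic region is $0<\zeta<\infty$. At the sonic point $I-\zeta$ is a $C^1$ function of $\xi$, and property (ii) gives
\begin{equation}
1-x^2\sim Ce^{-2\kappa\zeta}\qquad(\zeta\to\infty)\label{tail}
\end{equation}
with $C>0$. Since $(1-x^2)\partial_s=\partial_u+x\partial_\zeta$ and $(1-x^2)\partial_l=x(x\partial_u+\partial_\zeta)$, Eqs.~(\ref{pair}) become
\begin{equation}
\chi_{,\zeta}=\sqrt\alpha\,cw^2\tau_{,u},\qquad \chi_{,u}=\sqrt\alpha\,cw^2\tau_{,\zeta}.
\end{equation}
Moreover $c\propto Q_1/(xT_1)\propto e^{-2\sigma u}\Phi^2$, where
\begin{equation}
\Phi^2\equiv x^{-1}e^{(1+\sigma)\xi+2\sigma I}.
\end{equation}
We now put
\begin{equation}
g\equiv-\Phi w,\qquad \Psi\equiv e^{-\sigma u}g\,\tau .
\end{equation}
Then Eq.~(\ref{master}) takes the form
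\begin{equation}
\Psi_{,uu}-\Psi_{,\zeta\zeta}+{\cal V}(\zeta)\Psi=0,\qquad {\cal V}\equiv\frac{g_{,\zeta\zeta}}{g}-\sigma^2.\label{wave}
\end{equation}

Although $g$ vanishes at a bounce, the potential is regular there. We show in Appendix~\ref{app:V} that ${\cal V}$ is smooth for $0<\zeta<\infty$, and that
\begin{equation}
{\cal V}=\frac2{\zeta^2}+O(1)\quad(\zeta\to0),\qquad {\cal V}=(1-x^2)\,v,\label{Vprop}
\end{equation}
where $v$ is continuous up to the sonic point.

The physical perturbations are also regular at a bounce. To see this, let
\begin{equation}
y\equiv\frac{\beta\tau}{T_1},\qquad b\equiv\frac{\chi}{Q_1},\qquad\text{so that}\qquad \Psi\propto|t|\,x^{1/2}|z|^{(1+\sigma)/2}\,y.\label{y}
\end{equation}
Equations~(\ref{ansatz}), (\ref{eps}), (\ref{mass}) and (\ref{betaeq}), together with $n_{,s}/n=G+2-\sigma$, give
\begin{gather}
\frac{\delta R}{R}=(1+B)(y+b),\qquad \frac{\delta m}{m}=\frac{(1+B)(b-\alpha y)}{(1+\alpha)h},\label{rec1}\\
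\frac{\delta n}{n}=-y_{,l}+\left\{\alpha\beta G-j-2(1+B)\right\}y+Gb.\label{rec2}
\end{gather}
Equations~(\ref{pair}) read
\begin{equation}
\chi_{,l}=\alpha Q_1x^2\left[\beta y_{,s}-\left\{(1-\sigma)\beta+\beta'\right\}y\right],\qquad \chi_{,s}=\alpha Q_1\left(\beta y_{,l}-\beta'y\right).\label{rec3}
\end{equation}
None of these formulas contains $1/B$. In particular, $y$ and $b$ are regular linear combinations of $\delta R/R$ and $\delta m/m$. Equation~(\ref{wave}) is the compatibility condition of Eqs.~(\ref{rec3}), and by continuity it holds at the bounces as well.

\section{Normal mode analysis\label{sec:normal}}

\subsection{Boundary conditions}

A \emph{normal mode} is a nonzero perturbation, smooth inside the subsonic region, for which $\delta R/R$, $\delta m/m$ and $\delta n/n$ are $|t|^{-\gamma}$ times bounded functions of $z$. It is unstable if $\mathrm{Re}\,\gamma>0$. The spectral parameter of \cite{MT} is $\omega=i\gamma$. We put $k\equiv\gamma-1$ and, until Sec.~\ref{sec:FF}, consider only $\mathrm{Re}\,k>-\kappa$. This range includes all of $\mathrm{Re}\,\gamma\geq1$.

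With $y=e^{\gamma s}\hat y(\xi)$, Eq.~(\ref{y}) gives $\Psi=e^{ku}\psi(\zeta)$, where
\begin{equation}
\psi\propto e^{-kI}x^{1/2}|z|^{(1+\sigma)/2}\hat y,\qquad H\psi\equiv-\psi_{,\zeta\zeta}+{\cal V}\psi=-k^2\psi.\label{sch}
\end{equation}
The function $\psi$ cannot vanish identically. Otherwise $\chi$ would be constant, and $b$ would be either zero or unbounded at the center.

Near the center the solutions of Eq.~(\ref{sch}) behave as $\zeta^2$ or $\zeta^{-1}$, and $\psi/\hat y$ behaves as $\zeta^2$. Hence $\psi$ is a multiple of the solution $\phi_k\sim\zeta^2$, which is an entire function of $k^2$.

Near the sonic point we define $f_k=e^{-k\zeta}F$ by
\begin{equation}
F(\zeta)=1+\int_\zeta^\infty\frac{1-e^{-2k(\zeta_1-\zeta)}}{2k}{\cal V}(\zeta_1)F(\zeta_1)\,d\zeta_1 .
\end{equation}
By Eqs.~(\ref{tail}) and (\ref{Vprop}), the iteration converges for $\mathrm{Re}\,k>-\kappa$. The result solves Eq.~(\ref{sch}), is analytic in $k$, and satisfies
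\begin{equation}
F-1=O(e^{-2\kappa\zeta}),\qquad F_{,\zeta}=O(e^{-2\kappa\zeta}).\label{jostest}
\end{equation}
For a normal mode, Eqs.~(\ref{rec1}) and (\ref{rec2}) show that $\hat y$ and $\hat y'$ are bounded. Thus $e^{k\zeta}\psi$ is bounded and its $\zeta$ derivative is $O(e^{-2\kappa\zeta})$. The Wronskian of $\psi$ and $f_k$ is then $O(e^{-2(\kappa+\mathrm{Re}\,k)\zeta})$. Being constant, it vanishes. The growth rate therefore satisfies
\begin{equation}
{\cal J}(k)\equiv f_k\phi_{k,\zeta}-f_{k,\zeta}\phi_k=0.\label{jost}
\end{equation}

Conversely, suppose that ${\cal J}(k)=0$. Then $\psi=\phi_k$ gives bounded $\hat y$ and $\hat y'$. We define $\chi$ by integrating the first of Eqs.~(\ref{rec3}) from the center, which makes $b$ equal to $e^{\gamma s}$ times a bounded function of $z$. By the wave equation, the difference between the two sides of the second of Eqs.~(\ref{rec3}) is independent of $r$. It tends to zero at the center, so it vanishes. Equations~(\ref{rec1}) and (\ref{rec2}) then define a normal mode. Hence the normal modes correspond exactly to the zeros of ${\cal J}$, with one mode for each zero up to normalization.

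At the sonic point Eq.~(\ref{jost}) imposes the same condition as in \cite{MT}, and it excludes kink modes. If the background is analytic there, the equation for $F$ has a regular singular point at $\xi_*$ with exponents $0$ and $-k/\kappa$. The second exponent is not a positive integer in our range, so the normal modes are analytic too.

\subsection{Gauge mode and the number of unstable modes}

A constant $\chi$ is singular at the center. The only gauge mode is therefore $\tau=\text{const}$, for which $\Psi\propto e^{-\sigma u}g$. Its growth rate is
\begin{equation}
\gamma_g=1-\sigma=\frac{1-\alpha}{1+\alpha},
\end{equation}
as found in \cite{MT}. A mode with any other growth rate is physical. Since Eq.~(\ref{sch}) contains only $k^2$, the same function $g\propto\phi_\sigma$ also solves it for $k=+\sigma$, that is, for
\begin{equation}
\gamma_c\equiv1+\sigma=\frac{1+3\alpha}{1+\alpha}.
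\end{equation}
The zeros of $g$ are simple, because $g$ is a nonzero solution of a regular second-order equation. They are the bounces in $\xi<\xi_*$, and we denote their number by $N_s$.

By Eq.~(\ref{Vprop}), $H$ is in the limit point case at both ends. It defines a self-adjoint operator on $L^2(0,\infty)$ with essential spectrum $[0,\infty)$. A mode with $\mathrm{Re}\,k>0$ is an eigenfunction of $H$, so $k^2$ is real and hence $k>0$. Conversely, every negative eigenvalue gives a mode. If $k$ is imaginary and nonzero, $\phi_k$ is real. It cannot be a multiple of $f_k$, whose Wronskian with its complex conjugate is nonzero. Thus no mode with $\mathrm{Re}\,\gamma\geq1$ is oscillatory.

We now use the oscillation theorem \cite{Weidmann}. It states that, for real $k\geq0$, the number of eigenvalues of $H$ strictly below $-k^2$ equals the number of zeros in $(0,\infty)$ of the solution $\phi_k$ which is square integrable at $\zeta=0$. For $k=0$ this number is finite, because $f_0\to1$ shows that the equation does not oscillate at infinity. For $k=\sigma$ it is $N_s$.

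It remains to examine $k=\sigma$ itself. The function
\begin{equation}
q\equiv e^{-\sigma\zeta}g
\end{equation}
has a finite limit $q_*$, which vanishes exactly when $B_*=0$. Every solution with $k=\sigma$ that is independent of $f_\sigma$ grows as $e^{\sigma\zeta}$. Hence ${\cal J}(\sigma)=0$ if and only if $B_*=0$. We have proved the following.

\medskip
\noindent\textbf{(A)} \emph{For any $0<\alpha\leq1$ and any background, the normal modes with $\mathrm{Re}\,\gamma\geq1$ are finite in number, physical and non-oscillatory. The number of modes with $\gamma>\gamma_c$ is exactly $N_s$. There is a mode with $\gamma=\gamma_c$ if and only if the fluid velocity $U$ vanishes at the sonic point. The total number of modes with $\gamma>1$ is the number of zeros of $\phi_0$.}

\subsection{Backgrounds with no subsonic bounce}

By (A), a background is unstable unless $B<0$ for all $\xi\leq\xi_*$. We now treat this remaining case, assuming that $D>D_F$. As we show first, this assumption means that the density is peaked at the center.

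Let $E\equiv Y/(2hx^2)$. By Eq.~(\ref{closure}), $G<0$ in the subsonic region exactly when $E>1$. This holds near the center, where $E\to D/D_F$. As long as the density decreases outward we have $m>4\pi\rho R^3/3$, and so $h>h_0$ by Eq.~(\ref{mass}). At a first zero of $G$, Eqs.~(\ref{xeq})--(\ref{heq}) would give
\begin{equation}
\frac{E'}{E}=\frac{3(1+B)(h-h_0)}{h}>0.
\end{equation}
This is impossible for a function which reaches $1$ from above. Therefore
\begin{equation}
G<0\quad(\xi<\xi_*),\qquad h>h_0\ \text{ and }\ Z>0\quad(\xi\leq\xi_*).\label{signs}
\end{equation}

Since $-B_*Z_*>0$ and $h_*<1/(1+\alpha)$, Eqs.~(\ref{sonic}) leave two possibilities:
\begin{align}
\Theta_*>0:&\qquad 2\alpha h_*<\kappa\leq1-2\alpha h_*,\qquad\text{so that }4\alpha h_*<1,\label{case1}\\
\Theta_*<0:&\qquad 1-2\alpha h_*\leq\kappa<2\alpha h_*<\sigma,\qquad\text{so that }4\alpha h_*>1.\label{case2}
\end{align}
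The second requires $\alpha>1/3$. In both cases we use the positive function $q$. It obeys
\begin{equation}
q_{,\zeta\zeta}+2\sigma q_{,\zeta}={\cal V}q,\label{qeq}
\end{equation}
and by Eqs.~(\ref{xeq}) and (\ref{betaeq}) its logarithmic derivative is
\begin{equation}
\Lambda\equiv\frac{q'}{q}=-\frac\Theta\beta+\alpha\beta G+\alpha h+\frac{1-\alpha}{2}\Theta+\frac{\sigma(1-x)}{2(1+x)}.\label{Lambda}
\end{equation}

\subsubsection*{The case $\Theta_*>0$: absence of modes}

At any zero of $\Pi$ with $\xi<\xi_*$, Eq.~(\ref{Pieq}) gives $\Pi'=2BZ<0$. Once $\Pi$ has vanished it therefore stays negative. Since $\Pi>0$ just inside the sonic point, we have $\Theta>0$ throughout the subsonic region. Every term of Eq.~(\ref{Lambda}) is then nonnegative and $\alpha h$ is positive, so $q$ is increasing.

For real $k\geq0$, Eqs.~(\ref{sch}) and (\ref{qeq}) give
\begin{equation}
\left[q^2\left(\frac{\phi_k}{q}\right)_{,\zeta}\right]_{,\zeta}=\left(k^2q+2\sigma q_{,\zeta}\right)\phi_k .
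\end{equation}
The quantity in square brackets vanishes at the center and increases as long as $\phi_k>0$. Hence $\phi_k/q$ increases, and $\phi_k$ never vanishes. Because $q\to q_*>0$, the function $\phi_k$ grows at least linearly and cannot be a multiple of $f_k$. Together with (A), this excludes every mode with $\mathrm{Re}\,\gamma\geq1$.

\subsubsection*{The case $\Theta_*>0$: absence of a supersonic bounce}

Suppose that the solution is continued through the sonic point, with $B$ and $\eta$ of class $C^1$, into an interval on which $x>1$. We claim that $B<0$ and $\Theta>0$ persist there. If not, let $\xi_0$ be the first point at which one of them vanishes.

At a zero of $B$, Eq.~(\ref{heq}) gives $B'=-\Theta$. Thus $B$ cannot reach zero from below while $\Theta>0$. Nor can the two vanish together, because $B=\Theta=0$ is an invariant set of the system, namely the static solution. Hence $\Theta(\xi_0)=0$ and $B(\xi_0)<0$.

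On $(\xi_*,\xi_0)$ we have $\Pi<0$, so $0\leq\Pi'(\xi_0)=2BZ$. It follows that $Z(\xi_0)\leq0$, and therefore $h(\xi_0)<h_0$. Since $h_*>h_0$, there is a last point $\xi_1\in(\xi_*,\xi_0)$ at which $h=h_0$. There $h'\leq0$, so $G\geq0$ by Eq.~(\ref{heq}). Equation~(\ref{closure}) then gives $Y/x\geq2h_0x>2h_0$ at $\xi_1$. Between $\xi_1$ and $\xi_0$ we have $h<h_0<1/2$, and Eq.~(\ref{Yeq}) shows that $Y/x$ increases. We arrive at
\begin{equation}
2h(\xi_0)=Y(\xi_0)>2h_0,
\end{equation}
which is a contradiction. This proves the claim.

\subsubsection*{The case $\Theta_*<0$: existence of an unstable mode}

We first show that the potential is negative near the sonic point. In the following estimates all quantities are evaluated at $\xi_*$. Equations~(\ref{Lambda}) and (\ref{sonic}) give
\begin{equation}
\Lambda_*=-\frac\Theta\beta(1-\alpha\beta^2)+2\alpha h|\beta|+\frac{1-\kappa}2,\qquad \frac\Theta\beta=\frac{(1+B)Z}{2\alpha h-\kappa}.
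\end{equation}
From $4\alpha h>1$ we obtain
\begin{equation}
1+B=h+\frac{\alpha}{1+\alpha}>\frac1{4\alpha}+\frac\alpha{1+\alpha}=\frac34+\frac{(1-\alpha)^2}{4\alpha(1+\alpha)}\geq\frac34,
\end{equation}
and so $|\beta|<1/3$. Also $\sigma/2\leq1/2<2\alpha h$ gives $Z>(1+2\alpha)h$, whence $Z/(2\alpha h-\kappa)>3/2$. Thus $\Theta/\beta>9/8$ and $1-\alpha\beta^2>8/9$. Using $2\alpha h<\sigma\leq1$, we find
\begin{equation}
\Lambda_*<-1+\frac13+\frac12<0.
\end{equation}

Equation~(\ref{qeq}) can be written as $(e^{2\sigma\zeta}q_{,\zeta})_{,\zeta}=e^{2\sigma\zeta}(1-x^2)vq$. We integrate it using Eq.~(\ref{tail}) and $\kappa<\sigma$, and compare the result with $q_{,\zeta}/q=(1-x^2)\Lambda/x$. This gives
\begin{equation}
v_*=2(\sigma-\kappa)\Lambda_*<0.
\end{equation}
There are therefore constants $\zeta_0$ and $C_1>0$ such that ${\cal V}\leq-C_1e^{-2\kappa\zeta}$ for $\zeta\geq\zeta_0$.

If ${\cal J}$ has a zero with $k\geq0$, we already have an unstable mode. Suppose that it has none. Then $H$ has no negative eigenvalue, and the oscillation theorem shows that $\phi_a>0$ for all $a>0$. Since
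\begin{equation}
\phi_a\sim\frac{{\cal J}(a)}{2a}e^{a\zeta}\qquad(\zeta\to\infty),\label{phiasym}
\end{equation}
we have ${\cal J}(a)>0$. By continuity and our supposition, ${\cal J}(0)>0$ as well.

Now let $0<a<\kappa$. We have $\phi_{-a}=\phi_a$, and both $\phi_a$ and its derivative are $O(e^{a\zeta})$. Equation~(\ref{jostest}) then gives
\begin{align}
{\cal J}(-a)&=\lim_{\zeta\to\infty}e^{a\zeta}(\phi_{a,\zeta}-a\phi_a)\nonumber\\
&=e^{a\zeta_0}(\phi_{a,\zeta}-a\phi_a)\big|_{\zeta_0}+\int_{\zeta_0}^\infty e^{a\zeta}{\cal V}\phi_a\,d\zeta .
\end{align}
The first term stays bounded as $a\to\kappa$. The integrand is negative, and for $a=\kappa$ the integral diverges by Eq.~(\ref{phiasym}). By Fatou's lemma, ${\cal J}(-a)\to-\infty$ as $a\to\kappa$. Hence ${\cal J}$ has a zero in $-\kappa<k<0$. The corresponding growth rate satisfies $\gamma>1-\kappa>\gamma_g\geq0$, so the mode is unstable and physical.

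Combining these three arguments with (A), we obtain the following.

\medskip
\noindent\textbf{(B)} \emph{Let $0<\alpha\leq1$ and $D>D_F$. If $B<0$ for all $\xi\leq\xi_*$ and $4\alpha h_*<1$, there is no normal mode with $\mathrm{Re}\,\gamma\geq1$, and the solution does not bounce as long as it remains supersonic. In every other case there is a physical normal mode with real $\gamma>0$. In particular, every such background that bounces before reaching a second sonic point is unstable. For $\alpha\leq1/3$, a mode with $\mathrm{Re}\,\gamma\geq1$ exists if and only if $U$ vanishes at some $\xi\leq\xi_*$ away from the center.}

\subsection{Flat Friedmann background\label{sec:FF}}

For the flat Friedmann solution we can treat all complex $\gamma$. As in \cite{MT2}, we require the modes to be analytic at the center and at the sonic point.

Here $\beta$ is constant, $\kappa=(1+\sigma)/3$ and $x\propto|z|^\kappa$. In terms of $\vartheta\equiv|t|^\kappa$ and $\varpi\equiv x\vartheta\propto r^\kappa$, Eq.~(\ref{master}) becomes
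\begin{equation}
\tau_{,\vartheta\vartheta}-\frac d\vartheta\tau_{,\vartheta}=\tau_{,\varpi\varpi}+\frac4\varpi\tau_{,\varpi},\qquad d\equiv1+\frac{1-\sigma}{\kappa}=\frac4{1+3\alpha}.
\end{equation}
This is an equation of the type familiar from cosmological perturbation theory \cite{Lifshitz}. A mode has $\tau\propto\vartheta^\mu\hat y(x)$ with $\mu=(\gamma_g-\gamma)/\kappa$. The solution regular at the center is $\hat y=\sum_ic_ix^{2i}$, where
\begin{equation}
(2i+2)(2i+5)\,c_{i+1}=(\mu-2i)(\mu-2i-1-d)\,c_i .
\end{equation}
That is,
\begin{equation}
\hat y={}_2F_1\left(-\frac\mu2,\frac{1+d-\mu}2;\frac52;x^2\right).
\end{equation}
Unless the series terminates, its radius of convergence in $x^2$ is $1$. It must then be singular at $x^2=1$, the only singular point of the equation on that circle. The modes are therefore given by $\mu=2i$ or $\mu=1+d+2i$, with $i=0,1,2,\dots$. For these values Eqs.~(\ref{rec1})--(\ref{rec3}) give analytic perturbations.

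\medskip
\noindent\textbf{(C)} \emph{For any $0<\alpha\leq1$, the growth rates of the analytic normal modes of the flat Friedmann solution are exactly}
\begin{equation}
\gamma=\frac{1-\alpha}{1+\alpha}-\frac{2i(1+3\alpha)}{3(1+\alpha)}\quad(i=0,1,\dots),\qquad \gamma=-\frac{2i(1+3\alpha)}{3(1+\alpha)}\quad(i=1,2,\dots).\label{FFspec}
\end{equation}
\emph{The first member of the first series is the gauge mode. There is no physical unstable mode for $\alpha\geq1/9$. For $\alpha<1/9$ there is exactly one, with}
\begin{equation}
\gamma=\frac{1-9\alpha}{3(1+\alpha)},\qquad \frac{\delta\rho}{\rho}\propto|t|^{-\gamma}\left(1-\frac{1-\alpha}{1+3\alpha}x^2\right).\label{FFmode}
\end{equation}

\section{Summary and discussion\label{sec:sum}}

We have reduced the spherically symmetric perturbations of self-similar perfect fluid collapse to a Schr\"odinger problem whose potential is regular at the bounces. The fluid velocity supplies an explicit solution of this problem. As a result, oscillatory modes with $\mathrm{Re}\,\gamma\geq1$ never occur, and there is exactly one mode with $\gamma>(1+3\alpha)/(1+\alpha)$ for each subsonic bounce. For $D>D_F$, a first bounce in the supersonic region also forces an unstable mode. This answers the question of \cite{MT} for centrally peaked solutions with a single sonic point: only those without a bounce can be stable.

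The critical solution is centrally peaked and has one bounce, so it is unstable for every $0<\alpha\leq1$ at which it exists. Result (A) also constrains the critical exponent of the black hole mass, which is the inverse of the largest growth rate. The exponent is smaller than, equal to or larger than $(1+\alpha)/(1+3\alpha)$ according as the bounce lies inside, at or outside the sonic point.

This can be tested against two independent sets of published numerical data. Maison \cite{Maison} gives the exponents $0.5556$ at $\alpha=0.60$ and $0.5967$ at $\alpha=0.65$, while $(1+\alpha)/(1+3\alpha)$ equals $0.5714$ and $0.5593$ at these values. Linear interpolation puts the crossing at $\alpha\approx0.615$. The bounce of the critical solution is indeed known to pass into the supersonic region at $\alpha\approx0.61$ \cite{Carr2}.

The general relativistic Larson-Penston solution has $D>D_F$ and collapses without a bounce. By (B) it has no mode with $\mathrm{Re}\,\gamma\geq1$ at any $\alpha\leq1/3$ for which it exists. This confirms the expectation expressed in \cite{MT} and extends it to oscillatory modes. For the flat Friedmann solution, Eq.~(\ref{FFmode}) gives $\gamma=1/3-10\alpha/3+O(\alpha^2)$, in agreement with \cite{MT2}. Result (C) shows that this instability ends at $\alpha=1/9$, so that it is absent for radiation and for a stiff fluid.

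Our results concern spherically symmetric linear modes of a given background. Except for the flat Friedmann solution, we have not determined the full spectrum in the strip $0<\mathrm{Re}\,\gamma<1$. For a bouncing background, the number of modes with $1<\gamma<\gamma_c$ has only been reduced to counting the zeros of $\phi_0$. We therefore claim neither the full stability of the Larson-Penston solution nor the uniqueness of the unstable mode of the critical solution.

\appendix

\section{Identities for the background solutions\label{app:id}}

We use the relations
\begin{equation}
(1+\alpha)h=1+(1+\alpha)B,\qquad 1+B=h+\frac\sigma2,\qquad 3(h-h_0)=B+2h .
\end{equation}
Since $\beta'=h'/(1+B)^2$, Eqs.~(\ref{xeq}) and (\ref{heq}) give
\begin{equation}
(1+B)^2(\beta'+j\beta)=h'+jB(1+B)=-2h(1+B)^2-G\left\{(1+B)^2-\alpha B^2\right\}.
\end{equation}
This is Eq.~(\ref{betaeq}).

Substituting $G=\Theta-2h$ in Eqs.~(\ref{heq}) and (\ref{Yeq}), we have
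\begin{equation}
h'=B(2\alpha h-1-B)-(1+\alpha)h\Theta,\qquad \frac{Y'}{Y}=-2(1+\alpha)B-(1-\alpha)\Theta.
\end{equation}
These show that $B=\Theta=0$ is invariant for $x\neq1$. They also give
\begin{equation}
\Pi'=2h'-(2h-\Pi)\frac{Y'}{Y}=2B\left\{(2+4\alpha)h-1-B\right\}-4\alpha h\Theta+\Pi\frac{Y'}{Y},
\end{equation}
which is Eq.~(\ref{Pieq}).

\section{Regularity of the potential\label{app:V}}

From $g=-\Phi w$ we have
\begin{equation}
{\cal V}=\frac{(\Phi^2w_{,\zeta})_{,\zeta}}{\Phi^2w}+L_{,\zeta}+L^2-\sigma^2,\qquad L\equiv\frac{\Phi_{,\zeta}}{\Phi}=\frac\sigma x+\frac{(1-x^2)(1-\sigma-j)}{2x}.
\end{equation}
Let $\Pi_1\equiv(1-x^2)G=2hx^2-Y$. Equation~(\ref{betaeq}) and the definition of $\Phi$ give
\begin{equation}
w_{,\zeta}=-\sqrt\alpha\left(\Pi-\alpha\beta^2\Pi_1\right),\qquad \frac{(\Phi^2)'}{\Phi^2}=1-\sigma-j+\frac{2\sigma}{1-x^2}.
\end{equation}
Using Eqs.~(\ref{Pieq}) and (\ref{Yeq}), with $2-\sigma-2h=-2B$ and $2\sigma-4\alpha h=-4\alpha B$, we find
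\begin{equation}
\Phi^{-2}(\Phi^2\Pi)'=2B\left(Z-2\alpha\Theta-\Pi\right).
\end{equation}
The right side contains a factor $B$, and so does the derivative of the term with $\beta^2\Pi_1$. These factors cancel the zero of $w=\sqrt\alpha\,x\beta$. The result is ${\cal V}=(1-x^2)v$, where
\begin{align}
v&=-\frac{\cal K}{x^2}+\frac{L'}{x}+(L+\sigma)\left\{\frac{\sigma}{x(1+x)}+\frac{1-\sigma-j}{2x}\right\},\\
{\cal K}&=2(1+B)(Z-2\alpha\Theta-\Pi)-2\alpha\beta'\Pi_1-\alpha\beta\left\{\Pi_1'+(1-\sigma-j)\Pi_1+2\sigma G\right\}.
\end{align}
This expression is smooth for $0<x<1$. The functions $\beta$, $\Pi_1$ and
\begin{equation}
(1-x^2)j=(1-x^2)(1-2\alpha h)-(1-\alpha)\Pi
\end{equation}
are $C^1$ up to the sonic point, and therefore so is $L$. Hence $v$ is continuous there, and it is analytic if the background is.

Finally we consider the center. By property (i), $\zeta$ is a smooth odd function of $|z|^{(1+\sigma)/3}$ with nonzero derivative at $z=0$, and $I$ is a smooth even function of the same variable. Since $B\neq0$ at the center, $g$ is $\zeta^2$ times a smooth, even and nonvanishing function of $\zeta$. It follows that ${\cal V}=2/\zeta^2+O(1)$.

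\end{document}
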